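# Fuzzy $\mathcal{EL}$ Is Undecidable for Every Continuous t-Norm Except the Minimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the continuous t-norms for which subsumption in the fuzzy description logic $\mathcal{EL}$ is decidable. The problem was known to be tractable for the Gödel t-norm and undecidable for the Łukasiewicz t-norm, while the product t-norm remained open. As in semiring provenance, we read a truth degree as a monomial whose exponent counts the uses of a fact, and we move between t-norms by homomorphisms. We show that subsumption is $\Pi^0_2$-hard for every continuous t-norm other than the minimum, already for one fixed TBox with a single role name and no truth constants. The bound is tight for all computable t-norms, including product and Łukasiewicz. We then consider two natural restrictions, TBoxes in the standard normal form and finite models, and prove that neither restores decidability. Finally, for the product t-norm, we show that the normal form together with crisp roles makes graded subsumption between concept names decidable.

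## 1 Introduction

The description logic (DL) $\mathcal{EL}$ builds concepts from conjunction and existential restriction. It suffices for large biomedical ontologies, and its central reasoning task, subsumption with respect to a TBox, takes polynomial time (Baader et al. 2005). Since many biomedical notions are vague, *fuzzy* $\mathcal{EL}$ allows membership degrees in $[0,1]$ and interprets conjunction by a continuous t-norm. Every such t-norm is assembled from three basic ones: the Gödel t-norm (the minimum), the Łukasiewicz t-norm, and the product.

Two of the three basic cases are settled as regards decidability. Subsumption remains tractable for the Gödel t-norm (Mailis et al. 2012), and it is undecidable for the Łukasiewicz t-norm (Borgwardt, Cerami and Peñaloza 2017). To our knowledge, the product case has been open since fuzzy $\mathcal{EL}$ was first studied over general t-norms (Borgwardt and Peñaloza 2013a,b); see also the surveys by Baader et al. (2017) and Borgwardt and Peñaloza (2017). The known lower bounds for fuzzy $\mathcal{EL}$ use Łukasiewicz arithmetic, where two positive degrees can have conjunction $0$. This cannot happen with the product, and deciding whether a subsumption always holds to a *positive* degree is in fact tractable there (Borgwardt and Peñaloza 2013a).

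Our approach has parallels with the semiring provenance for lightweight DLs of Bourgaux, Ozaki and Peñaloza (2023), which extends that of Green et al. (2007) for databases. In their framework, annotations travel through the canonical model and are multiplied whenever facts are used together. If multiplication is not idempotent, then $A\sqcap A$ differs from $A$, and a monomial records how often each fact was used. Values in concrete semirings are then obtained by homomorphisms. We observe that the exponents of these monomials can compute arbitrary polynomials, and that a fuzzy inclusion can *compare* two exponents.

We use such comparisons to classify all continuous t-norms. The results are listed below and collected in Table 1.

- Section 2 fixes notation and states the classical results we use.
- Section 3 replaces truth degrees by exponents. We prove that witnessed models suffice and derive a $\Pi^0_2$ upper bound (Theorem 3.3). We then show how results about exponents carry over to all t-norms (Theorem 3.5).
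- Section 4 studies linear inequalities between exponents on a tree. We construct a system with a $\Pi^0_2$-hard problem (Proposition 4.3), and a family of systems whose undecidability survives small errors (Proposition 4.4).
- Section 5 encodes such systems exactly.
  - One crisp TBox with one role name has $\Pi^0_2$-hard consequences for every continuous t-norm except the minimum (Theorem 5.3). This gives the classification (Corollary 5.4).
  - For the product, best subsumption degrees cannot be approximated (Corollary 5.5).
- Section 6 encodes such systems approximately, without conjunctions on right-hand sides.
  - Undecidability persists for TBoxes in normal form and over finite models (Theorem 6.3 and Corollary 6.4).
  - For the product, graded subsumption between concept names with TBoxes in normal form is undecidable with fuzzy roles and decidable with crisp roles (Corollary 6.5 and Proposition 6.6).
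- Section 7 compares our work with the literature, and Section 8 concludes.

| Setting | Product | Łukasiewicz | Any other continuous $\otimes\ne\min$ |
|---|---|---|---|
| Arbitrary TBoxes | $\Pi^0_2$-complete | $\Pi^0_2$-complete (undecidability was known) | $\Pi^0_2$-hard; complete if $\otimes$ is computable |
| TBoxes in normal form | $\Pi^0_1$-hard | $\Pi^0_1$-hard | $\Pi^0_1$-hard |
| Finite models | $\Pi^0_1$-complete | $\Pi^0_1$-complete | $\Pi^0_1$-hard |

*Table 1. Complexity of subsumption in fuzzy $\mathcal{EL}$, as established in this paper.*

The main text gives the TBox encodings, the intuition and the short proofs. All remaining proofs appear in full in Appendices A–D.

## 2 Preliminaries

We recall continuous t-norms, fuzzy $\mathcal{EL}$, and the undecidable problems from which we reduce.

### 2.1 Continuous t-Norms and Their Semirings

A *t-norm* is an associative, commutative and monotone operation $\otimes$ on $[0,1]$ with unit $1$. All t-norms in this paper are continuous. The Gödel, product and Łukasiewicz t-norms are $\min(x,y)$, $xy$ and $\max(0,x+y-1)$, respectively. A point $x$ is *idempotent* if $x\otimes x=x$. The minimum is the only t-norm for which every point is idempotent.

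Each t-norm gives a commutative semiring $\mathbb S_\otimes=([0,1],\max,\otimes,0,1)$. We also use two *cost semirings*. For $\kappa\in\{1,\infty\}$, let
$$\mathbb T_\kappa=([0,\kappa],\min,+_\kappa,\kappa,0),\qquad c+_\kappa c'=\min(c+c',\kappa).$$
The map $c\mapsto2^{-c}$ is an isomorphism from $\mathbb T_\infty$ to the semiring of the product. The map $c\mapsto1-c$ is an isomorphism from $\mathbb T_1$ to the semiring of the Łukasiewicz t-norm.

**Theorem 2.1** (Mostert and Shields 1957). *Every non-idempotent point of a continuous t-norm lies in an interval $(a,b)$ with the following properties. The set $[a,b]$ is closed under $\otimes$, and for some $\kappa\in\{1,\infty\}$ there is a decreasing bijection $g:[a,b]\to[0,\kappa]$ with $g(x\otimes y)=g(x)+_\kappa g(y)$.*

In particular, $a\otimes x=a$ and $b\otimes x=x$ for all $x\in[a,b]$.

### 2.2 Fuzzy $\mathcal{EL}$

**Syntax.** Concepts are given by $C::=A\mid\top\mid C\sqcap C\mid\exists r.C$, where $A$ is a concept name and $r$ is a role name. We write $C^k$ for the conjunction of $k$ copies of $C$. The empty conjunction is $\top$.

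A *general concept inclusion* (GCI) has the form $\langle C\sqsubseteq D\ge p\rangle$ with $p\in[0,1]$ rational. If $p=1$, it is called *crisp* and written $C\sqsubseteq D$. A *TBox* is a finite set of GCIs, and it is crisp if all of them are. It is in *normal form* if, disregarding degrees, each GCI has one of the forms
$$A\sqsubseteq B,\qquad A\sqcap A'\sqsubseteq B,\qquad A\sqsubseteq\exists r.B,\qquad\exists r.A\sqsubseteq B,$$
where $A,A',B$ are concept names or $\top$.

**Semantics.** An interpretation $\mathcal I$ consists of a nonempty domain $\Delta$ and functions $A^{\mathcal I}:\Delta\to[0,1]$ and $r^{\mathcal I}:\Delta^2\to[0,1]$. It extends to concepts by $\top^{\mathcal I}(d)=1$ and
$$(C\sqcap D)^{\mathcal I}(d)=C^{\mathcal I}(d)\otimes D^{\mathcal I}(d),\qquad(\exists r.C)^{\mathcal I}(d)=\sup_{e\in\Delta}\ r^{\mathcal I}(d,e)\otimes C^{\mathcal I}(e).$$
It satisfies $\langle C\sqsubseteq D\ge p\rangle$ if $p\otimes C^{\mathcal I}(d)\le D^{\mathcal I}(d)$ for all $d$. This is equivalent to the usual definition through the residuum of $\otimes$. We drop the superscript when the interpretation is clear.

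An interpretation is *witnessed* if all the suprema above are attained. This holds, for instance, when each element has finitely many successors of positive degree. An interpretation has *crisp roles* if all role degrees are $0$ or $1$.

**Reasoning.** We write $\mathcal T\models_\otimes\alpha$ if every model of the TBox $\mathcal T$ satisfies the GCI $\alpha$. For a fixed t-norm, *subsumption* is the problem of deciding this relation. The *best subsumption degree* of $C$ and $D$ is the supremum of all $p$ with $\mathcal T\models_\otimes\langle C\sqsubseteq D\ge p\rangle$.

### 2.3 Diophantine Problems

Let $W_0,W_1,\dots$ be a standard enumeration of the recursively enumerable subsets of $\mathbb N$. The set $\mathsf{Inf}=\{n\mid W_n\text{ is infinite}\}$ is $\Pi^0_2$-complete (Rogers 1967). We use two consequences of the Davis–Putnam–Robinson–Matiyasevich theorem.

**Theorem 2.2** (see Matiyasevich 1993).
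1. *The set of integer polynomials that have no zero in the natural numbers is $\Pi^0_1$-complete.*
2. *There is an integer polynomial $P_0(n,m,y_1,\dots,y_j)$ such that $m\in W_n$ iff $P_0(n,m,\vec y)=0$ for some $\vec y\in\mathbb N^j$.*

For a polynomial $Q$, let $\|Q\|$ be the sum of the absolute values of its coefficients, including the constant term.

## 3 Truth Degrees as Provenance Annotations

This section shows that, for crisp TBoxes, one can reason about exponents and disregard the particular t-norm.

### 3.1 Annotated Interpretations

We start with an illustrative example in the setting of Bourgaux et al. (2023), which has inverse roles.

**Example 3.1.** Annotate the assertion $A_0(a)$ with a variable $t$. Annotate $A_1(a)$, $A_2(a)$ and the following inclusions with $1$:
$$\top\sqsubseteq\exists r.\top,\qquad\exists r^-.A_0\sqsubseteq A_0,$$
$$\exists r^-.(A_1\sqcap A_0)\sqsubseteq A_1,\qquad\exists r^-.(A_2\sqcap A_1\sqcap A_1\sqcap A_0)\sqsubseteq A_2.$$
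The canonical model over $\mathbb N[t]$ contains an infinite $r$-path from $a$. At depth $m$, the concepts $A_0,A_1,A_2$ carry the monomials $t$, $t^m$ and $t^{m^2}$, because $(m+1)^2=m^2+2m+1$.

To reproduce such computations in fuzzy $\mathcal{EL}$, we keep only the exponent $c$ of a monomial $t^c$, allow it to be real, and call it a *cost*. Lower cost means higher truth.

**Definition 3.2.** A *$\mathbb T_\kappa$-interpretation* assigns costs in $[0,\kappa]$ to concept names and role names. It extends to concepts by $\top(d)=0$ and
$$(C\sqcap D)(d)=C(d)+_\kappa D(d),\qquad(\exists r.C)(d)=\inf_e\ r(d,e)+_\kappa C(e).$$
It satisfies $C\sqsubseteq D$ if $D(d)\le C(d)$ for all $d$. It is *witnessed* if all these infima are attained.

### 3.2 Witnessed Models

We will need actual witnesses for existential restrictions. Since $\mathcal{EL}$ concepts contain no residuum, all conditions on a tree-shaped model are topologically closed, and compactness provides the witnesses. The same argument gives our upper bound.

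**Theorem 3.3.** *Let $\otimes$ be a continuous t-norm.*
1. *If $\mathcal T\not\models_\otimes\alpha$, then some witnessed model of $\mathcal T$ violates $\alpha$.*
2. *If $\otimes$ is a computable real function, then subsumption is in $\Pi^0_2$.*

### 3.3 Changing the Semiring

Let $h$ be a semiring homomorphism between two semirings from Section 2.1. We write $h\mathcal I$ for the result of applying $h$ to the values of all concept and role names in $\mathcal I$.

**Lemma 3.4.** *If $\mathcal I$ is witnessed, then $h\mathcal I$ is witnessed and $C^{h\mathcal I}(d)=h(C^{\mathcal I}(d))$ for all $C$ and $d$. Hence $h\mathcal I$ satisfies every crisp GCI that $\mathcal I$ satisfies.*

*Proof.* We use induction on $C$. The cases of $\top$ and $\sqcap$ hold because $h$ preserves multiplication and its unit. Since $h$ preserves addition, it preserves the relation "at least as true as". A witness for $\exists r.C$ in $\mathcal I$ is therefore also a witness in $h\mathcal I$, and crisp GCIs are preserved. ∎

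Theorem 2.1 supplies enough homomorphisms in both directions to obtain the following.

**Theorem 3.5.** *Let $\mathcal T$ and $\alpha$ be crisp.*
1. *Suppose that, for both $\kappa=1$ and $\kappa=\infty$, every witnessed $\mathbb T_\kappa$-model of $\mathcal T$ satisfies $\alpha$. Then $\mathcal T\models_\otimes\alpha$ for every continuous t-norm.*
2. *Suppose that a witnessed $\mathbb T_\infty$-model $\mathcal J$ of $\mathcal T$ violates $\alpha$. Then for every continuous t-norm $\otimes\ne\min$, some witnessed model of $\mathcal T$ with the same domain violates $\alpha$. This model has crisp roles if all role costs in $\mathcal J$ are $0$ or $\infty$.*

## 4 Linear Inequalities on Trees

Conjunction adds costs and inclusions compare them, so a TBox essentially states linear inequalities. We study these first, independently of DL syntax.

**Definition 4.1.** A *tree system* $\mathcal S=(\Sigma,V,\Gamma)$ consists of a finite alphabet $\Sigma$, a finite set $V$ of variables disjoint from $\Sigma$, and a finite nonempty set $\Gamma$ of constraints. A *constraint* is an affine form with integer coefficients in the *symbols* $x$ and $x[\sigma]$, where $x\in V$ and $\sigma\in\Sigma$.

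A *valuation* assigns a number $x(s)\in[0,1]$ to each $x\in V$ and $s\in\Sigma^*$. The value $\gamma(s)$ of a form $\gamma$ at $s$ is obtained by substituting $x(s)$ for $x$ and $x(s\sigma)$ for $x[\sigma]$. For $\delta\ge0$, the valuation is a *$\delta$-solution* if $\gamma(s)\ge-\delta$ for all $\gamma\in\Gamma$ and $s\in\Sigma^*$. A *solution* is a $0$-solution.

We write the constraint $\gamma_1-\gamma_2$ as $\gamma_1\ge\gamma_2$. An equation stands for two constraints. The empty word is $\varepsilon$.

### 4.1 Computing Polynomials

Suppose that each letter $\sigma$ of an alphabet $\Sigma_0$ updates $k$ counters by an affine map $f_\sigma:\mathbb N^k\to\mathbb N^k$ with coefficients in $\mathbb N$. Define $\vec c(\varepsilon)=\vec0$ and $\vec c(w\sigma)=f_\sigma(\vec c(w))$. Add a reset letter $\#$, and let $\tilde s$ be the longest suffix of $s$ that does not contain $\#$.

The next lemma generalizes Example 3.1. Dividing by a constant at each step keeps both values and errors bounded.

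**Lemma 4.2.** *From the maps $f_\sigma$ and an integer polynomial $Q$ in $k$ variables, one can compute a tree system over $\Sigma_0\cup\{\#\}$, an integer $\beta\ge2$ and a linear form $[Q]$ in its variables with the following properties.*
1. *In every $\delta$-solution, $\big|[Q](\#w)-\beta^{-|w|}Q(\vec c(w))\big|\le\|Q\|\delta$ for all $w\in\Sigma_0^*$.*
2. *There is a solution, called standard, with $[Q](s)=\beta^{-|\tilde s|}Q(\vec c(\tilde s))$ for all $s$.*

### 4.2 Two Hard Problems

In our first system, each $m\in W_n$ forces $m\cdot\theta\le1$ at a node determined by $n$. A positive value of $\theta$ at that node is then possible exactly when $W_n$ is finite.

**Proposition 4.3.** *There is a tree system $\mathcal S_0$, with a variable $\theta$ and letters $\#$ and $\mathsf a$, such that $n\in\mathsf{Inf}$ iff $\theta(\#\mathsf a^n)=0$ in every solution.*

Our second construction tolerates errors. Each tuple $\vec y$ may carry a weight, and one variable is bounded by a discounted sum of these weights. If $P(\vec y)\ne0$, the binary expansion of $P(\vec y)^2-1$ describes a short path that forces the weight of $\vec y$ to be almost zero. Errors grow exponentially along this path, but the discount outweighs them.

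**Proposition 4.4.** *From an integer polynomial $P$ one can compute a tree system $\mathcal S_P$, a variable $x_0$ and an integer $M\ge1$ with the following properties.*
1. *If $P$ has no zero in the natural numbers, then $x_0(\varepsilon)\le M\delta$ for every $\delta\ge0$ and every $\delta$-solution.*
2. *Otherwise, some solution has $x_0(\varepsilon)>0$.*

## 5 Subsumption with Arbitrary TBoxes

We now translate tree systems into crisp TBoxes and derive the classification.

### 5.1 Encoding Tree Systems Exactly

Fuzzy $\mathcal{EL}$ has neither value restrictions nor inverse roles, and roles have costs of their own. The difficulty is therefore to pass several costs, unchanged, to the *same* successor. Repeated conjuncts make this possible.

**Example 5.1.** Consider the GCIs $U\sqsubseteq\exists r.U$ and $\exists r.(U\sqcap U)\sqsubseteq U\sqcap U$ over $\mathbb T_\infty$. Let $U(d)=u<\infty$, and let $e$ witness $\exists r.U$ at $d$, with $\rho=r(d,e)$ and $u'=U(e)$. The first GCI gives $\rho+u'\le u$. The second uses $U(e)$ twice but the edge only once, and gives $2u\le\rho+2u'$. Together they force $\rho=0$ and $u'=u$.

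Let $\mathcal S=(\Sigma,V,\Gamma)$ be a tree system. We use one role name $r$, a concept name $L_\sigma$ for each letter, a concept name $X_z$ for each symbol $z$, and a concept name $U$ whose cost serves as the unit. We abbreviate
$$\exists\sigma.C:=\exists r.(L_\sigma\sqcap C),\qquad\exists\sigma_1\cdots\sigma_k.C:=\exists\sigma_1.\cdots\exists\sigma_k.C.$$
To treat the constant $1$ like a variable, put $V_1=V\cup\{1\}$ and $X_1=X_{1[\sigma]}=U$. Let $B$ be the conjunction of all $X_x$ with $x\in V_1$, and let $B_\sigma$ be the conjunction of all $X_{x[\sigma]}$ with $x\in V_1$.

Write a constraint as $\gamma=\sum_zc_zz$, where $z$ ranges over the symbols and the constant $1$. Let $\gamma^+$ be the conjunction of the concepts $X_z^{c_z}$ with $c_z>0$, and let $\gamma^-$ be the conjunction of the concepts $X_z^{|c_z|}$ with $c_z<0$. The crisp TBox $\mathcal T(\mathcal S)$ consists of:

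- **(E1)** $U\sqsubseteq X_z$, for every symbol $z$;
- **(E2)** $\gamma^+\sqsubseteq\gamma^-$, for $\gamma\in\Gamma$;
- **(E3)** $B_\sigma\sqsubseteq\exists\sigma.B$, for $\sigma\in\Sigma$;
- **(E4)** $\exists\sigma.(B\sqcap X_x)\sqsubseteq B_\sigma\sqcap X_{x[\sigma]}$, for $\sigma\in\Sigma$ and $x\in V_1$.

Let $N$ be the maximum of $|V|+2$ and all $\|\gamma\|$ with $\gamma\in\Gamma$. For $w\in\Sigma^*$ and $x\in V$, define
$$\alpha_{w,x}\ :=\ U^N\sqsubseteq U^N\sqcap\exists w.X_x.$$
The conjunct $U^N$ ensures that, wherever this GCI fails, the unit is too small for truncation at $\kappa$ to matter.

**Lemma 5.2.** *Let $w\in\Sigma^*$ and $x\in V$.*
1. *If $x(w)=0$ in every solution of $\mathcal S$, then every witnessed $\mathbb T_\kappa$-model of $\mathcal T(\mathcal S)$ satisfies $\alpha_{w,x}$, for $\kappa\in\{1,\infty\}$.*
2. *Otherwise, $\alpha_{w,x}$ is violated by a witnessed $\mathbb T_\infty$-model of $\mathcal T(\mathcal S)$ whose role costs are all $0$ or $\infty$.*

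### 5.2 Classification of the Continuous t-Norms

**Theorem 5.3.** *There are a crisp TBox $\mathcal T_0$ with one role name and a computable sequence of crisp GCIs $\alpha_n$ such that, for every continuous t-norm $\otimes\ne\min$,*
$$\mathcal T_0\models_\otimes\alpha_n\quad\text{iff}\quad n\in\mathsf{Inf}.$$
*This remains true if only witnessed models, or only models with crisp roles, are considered.*

*Proof.* Take $\mathcal T_0=\mathcal T(\mathcal S_0)$ and $\alpha_n=\alpha_{\#\mathsf a^n,\theta}$, with $\mathcal S_0$ from Proposition 4.3. If $n\in\mathsf{Inf}$, then Lemma 5.2(1) and Theorem 3.5(1) show that $\alpha_n$ holds in all models. Otherwise, Lemma 5.2(2) and Theorem 3.5(2) give a witnessed countermodel with crisp roles. ∎

Combining this with Theorem 3.3(2) and the polynomial-time algorithm for the Gödel t-norm (Mailis et al. 2012) gives the classification.

**Corollary 5.4.** *Let $\otimes$ be a continuous t-norm. If $\otimes=\min$, subsumption in fuzzy $\mathcal{EL}$ is decidable in polynomial time. Otherwise it is $\Pi^0_2$-hard, and it is $\Pi^0_2$-complete whenever $\otimes$ is computable. In particular, it is $\Pi^0_2$-complete for the product and Łukasiewicz t-norms.*

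When the TBox is part of the input, the lower bound also holds for subsumption between concept names. Indeed, for fresh names $A$ and $A'$, we have $\mathcal T\models_\otimes C\sqsubseteq D$ iff $\mathcal T\cup\{A\sqsubseteq C,\ D\sqsubseteq A'\}\models_\otimes A\sqsubseteq A'$.

**Corollary 5.5.** *For the product t-norm, the best subsumption degree of the two sides of $\alpha_n$ with respect to $\mathcal T_0$ is $1$ if $n\in\mathsf{Inf}$ and $0$ otherwise. Hence no algorithm approximates best subsumption degrees with error below $1/2$.*

*Proof.* The first case is Theorem 5.3. Let $n\notin\mathsf{Inf}$, write $\alpha_n$ as $C\sqsubseteq D$, and take a witnessed model with $C(d)>D(d)$. By Lemma 3.4, applying the homomorphism $x\mapsto x^k$ gives another model. For every $p>0$, we have $p\,C(d)^k>D(d)^k$ when $k$ is large enough. ∎

## 6 TBoxes in Normal Form and Finite Models

Classically, $A\sqsubseteq B\sqcap B'$ can be split into two inclusions. This step is not valid for a non-idempotent t-norm, so the normal form is a real restriction. It excludes (E2)–(E4), and one might expect it to restore decidability. We show that it does not.

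### 6.1 Encoding Tree Systems Approximately

Bourgaux et al. (2023) point out that a qualified existential restriction on a right-hand side hides a conjunction. We use this to divide a cost into two parts.

**Example 6.1.** Consider $U\sqsubseteq\exists r.Z$, $\exists r.\top\sqsubseteq X$ and $\exists r.(Z\sqcap Z)\sqsubseteq\bar X$ over $\mathbb T_\infty$, at an element $d$ with $U(d)=1$. A witness for $\exists r.Z$ is reached by an edge of some cost $\xi\in[0,1]$, and has $Z$-cost at most $1-\xi$. Thus $X(d)\le\xi$ and $\bar X(d)\le2-\xi$. Both $\xi$ and $-\xi$ are now available, up to a constant, in upper bounds on costs.

With these upper bounds we cannot enforce constraints, but we can charge for violating them. A concept $G$ has an intended cost of $K$ units, and every violation lowers its cost at the root. The query then weighs this loss against what the violation gains.

Let $\mathcal S_P=(\Sigma,V,\Gamma)$, $x_0$ and $M$ be as in Proposition 4.4. In this section, put
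$$K=2+2\max_{\gamma\in\Gamma}\|\gamma\|,\qquad N=MK^2.$$
We use role names $r_\sigma$ and $r_x$, and concept names $U,G,H,X_x,\bar X_x,Z_x$, for $\sigma\in\Sigma$ and $x\in V$. We abbreviate $X_{x[\sigma]}:=\exists r_\sigma.X_x$ and $\bar X_{x[\sigma]}:=\exists r_\sigma.\bar X_x$.

For a constraint $\gamma=c_0+\sum_zc_zz$, where $z$ ranges over the symbols, let $F_\gamma$ be the conjunction of

- the concepts $X_z^{c_z}$ with $c_z>0$,
- the concepts $\bar X_z^{|c_z|}$ with $c_z<0$, and
- $K+c_0-2\sum_{c_z<0}|c_z|$ copies of $U$ (a positive number, by the choice of $K$).

If $U$, $X_z$ and $\bar X_z$ have costs $1$, $z$ and $2-z$, then $F_\gamma$ has cost $K+\gamma$. The crisp TBox $\mathcal T'_P$ consists of:

- **(A1)** $U\sqsubseteq\exists r_\sigma.U$ and $\exists r_\sigma.G\sqsubseteq G$, for $\sigma\in\Sigma$;
- **(A2)** $U\sqsubseteq\exists r_x.Z_x$, $\ \exists r_x.\top\sqsubseteq X_x$ and $\exists r_x.(Z_x\sqcap Z_x)\sqsubseteq\bar X_x$, for $x\in V$;
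- **(A3)** $U^K\sqsubseteq G$, and $F_\gamma\sqsubseteq G$ for $\gamma\in\Gamma$;
- **(A4)** $G^{MK}\sqcap X_{x_0}\sqsubseteq H$.

Because the encoding tolerates errors, solutions can also be rounded to a grid. This yields finite countermodels.

**Lemma 6.2.**
1. *If $P$ has no zero in the natural numbers, then every witnessed $\mathbb T_\kappa$-model of $\mathcal T'_P$ satisfies $U^N\sqsubseteq H$, for $\kappa\in\{1,\infty\}$.*
2. *Otherwise, $U^N\sqsubseteq H$ is violated by a finite $\mathbb T_\infty$-model of $\mathcal T'_P$ in which $U$ has cost $1$ everywhere.*

**Theorem 6.3.** *From an integer polynomial $P$ one can compute a crisp TBox $\mathcal T_P$ in normal form and a number $N$ such that, for every continuous t-norm $\otimes\ne\min$, the following are equivalent.*
1. *$P$ has no zero in the natural numbers.*
2. *$\mathcal T_P\models_\otimes U^N\sqsubseteq H$.*
3. *Every finite model of $\mathcal T_P$ satisfies $U^N\sqsubseteq H$.*

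*Proof.* For $\mathcal T'_P$ in place of $\mathcal T_P$, the equivalence follows from Lemma 6.2 and Theorem 3.5. It remains to normalize the left-hand sides.

Take a fresh name $A_F$ for each complex subconcept $F$ of a left-hand side, and put $A_F=F$ if $F$ is a name or $\top$. For these subconcepts, add the GCIs $A_F\sqcap A_{F'}\sqsubseteq A_{F\sqcap F'}$ and $\exists r.A_F\sqsubseteq A_{\exists r.F}$. Replace each original left-hand side $F$ by $A_F$, and call the result $\mathcal T_P$.

In a model of $\mathcal T_P$, induction on $F$ shows that the degree of $A_F$ is at least that of $F$, so $\mathcal T'_P$ holds. Conversely, a model of $\mathcal T'_P$ becomes a model of $\mathcal T_P$ when $A_F$ is interpreted as $F$. Neither step changes the domain or the degrees of $U$ and $H$. ∎

**Corollary 6.4.** *For every continuous t-norm $\otimes\ne\min$, subsumption with respect to crisp TBoxes in normal form is $\Pi^0_1$-hard, both over all models and over finite models. For the product and Łukasiewicz t-norms, subsumption over finite models is $\Pi^0_1$-complete.*

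*Proof.* Hardness follows from Theorems 6.3 and 2.2(1). For the two named t-norms, the existence of a countermodel of a given finite size is expressed by a first-order sentence over the ordered field of reals. Such sentences are decidable (Tarski 1951). ∎

A single truth constant removes the remaining conjunction from the query.

**Corollary 6.5.** *For the product t-norm, it is undecidable whether a TBox in normal form entails $\langle\top\sqsubseteq H\ge p\rangle$, where $H$ is a concept name. This holds even if all GCIs but one are crisp.*

*Proof.* Add $\langle\top\sqsubseteq U\ge1/2\rangle$ to $\mathcal T_P$ and let $p=2^{-N}$. If $P$ has no zero, then $H(d)\ge U(d)^N\ge p$ in every model. Otherwise, apply $c\mapsto2^{-c}$ to the model of Lemma 6.2(2), and interpret each $A_F$ as $F$. In the resulting model, $U$ has degree $1/2$ everywhere and $H$ has degree below $p$ somewhere. ∎

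### 6.2 The Case of Crisp Roles

Theorem 5.3 allows crisp roles, and Corollary 6.5 allows the normal form. For the product, the two restrictions together do give decidability. Here provenance monomials in one variable $t$, with further variables for the axioms, describe how the degree of one concept depends on that of another. A completion procedure computes the finitely many monomials that matter. It is a variant of the procedures of Borgwardt and Peñaloza (2013b) and Bourgaux et al. (2023), and we include it to mark the boundary of our lower bounds.

**Proposition 6.6.** *For the product t-norm and interpretations with crisp roles, it is decidable whether a TBox in normal form entails $\langle A\sqsubseteq B\ge p\rangle$, where $A$ and $B$ are concept names or $\top$.*

## 7 Related Work on Fuzzy and Annotated Description Logics

**Fuzzy $\mathcal{EL}$.** The closest result is the undecidability theorem of Borgwardt, Cerami and Peñaloza (2017) for the Łukasiewicz t-norm. Lower bounds of this kind carry over to t-norms that have a Łukasiewicz component (Borgwardt and Peñaloza 2013a). Corollary 5.4 covers all remaining non-Gödel t-norms, and it also determines the degree of undecidability in the Łukasiewicz case. On the positive side, Borgwardt and Peñaloza (2013b) treat subsumption to degree $1$ for normalized TBoxes and crisp roles, with a completion algorithm that already records powers of the subsumed concept.

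**More expressive logics.** Borgwardt, Distel and Peñaloza (2015) give a general method for proving that fuzzy DLs are undecidable. Transferring values to successors is also a central step there, but their results for the product use constructors beyond $\mathcal{EL}$. Witnessed models are due to Hájek (2005), who showed that they suffice under Łukasiewicz semantics.

Vidal (2022) proved that global consequence in the Łukasiewicz and product modal logics over crisp frames is not recursively enumerable. Read $\exists r$ as $\Diamond$, $\sqcap$ as strong conjunction and $\sqsubseteq$ as implication. Theorem 5.3 then strengthens this to $\Pi^0_2$-hardness for every continuous t-norm but the minimum. It needs only a fixed set of premises, with no $\Box$, no negation and no nested implications.

**Provenance.** With Bourgaux et al. (2023) we share three ideas: counting uses through repeated conjuncts, changing the semiring by homomorphisms, and viewing qualified existential restrictions as conjunctions. Their semantics attaches sets of annotations to facts and does not compare degrees. They do not address the decidability of fuzzy subsumption, and our proofs do not rely on their theorems.

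**Linear systems.** Evaluating polynomials by products of matrices is a classical way to apply Hilbert's tenth problem (see, e.g., Bell et al. 2008). Lemma 4.2 is that construction with an error bound. Obtaining $\Pi^0_2$-hardness from a value that is forced arbitrarily close to zero goes back to Ragaz (1981) for first-order Łukasiewicz logic, and it also occurs for probabilistic automata (Chadha et al. 2013). Related linear constraints over infinite trees have been studied in resource analysis (Hofmann and Rodriguez 2012; Bauer 2018).

## 8 Conclusions and Future Work

We have shown that subsumption in fuzzy $\mathcal{EL}$ over a continuous t-norm is decidable exactly when the t-norm is idempotent. This settles the product case.

### 8.1 Discussion

Outside the Gödel case, the consequences of $\mathcal T_0$ are not recursively enumerable. Thus no sound and complete effective calculus with finite proofs exists, even for this one TBox. The TBox itself is a classical $\mathcal{EL}$ TBox that mentions no degrees, so the whole difficulty comes from the difference between $A\sqcap A$ and $A$. Section 6 shows that forbidding explicit conjunctions on right-hand sides does not remove it, because qualified existential restrictions over fuzzy roles can take their place.

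### 8.2 Future Work

Two finer questions about the normal form remain. Over all models, we know that subsumption is $\Pi^0_1$-hard and, for computable t-norms, in $\Pi^0_2$, but we have not determined its exact degree. Moreover, our reductions for the normal form need either a conjunction in the query or a truth constant. They do not cover crisp inclusions between concept names with respect to crisp TBoxes in normal form and fuzzy roles. It would also be interesting to extend the classification to left-continuous t-norms.

## References

- F. Baader, S. Borgwardt, R. Peñaloza. 2017. Decidability and complexity of fuzzy description logics. *Künstliche Intelligenz* 31.
- F. Baader, S. Brandt, C. Lutz. 2005. Pushing the $\mathcal{EL}$ envelope. *IJCAI*.
- S. Bauer. 2018. *Decidability of Linear Tree Constraints for Resource Analysis of Object-oriented Programs*. Dissertation, LMU München.
- P. Bell, V. Halava, T. Harju, J. Karhumäki, I. Potapov. 2008. Matrix equations and Hilbert's tenth problem. *Int. J. Algebra Comput.* 18.
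- S. Borgwardt, M. Cerami, R. Peñaloza. 2017. The complexity of fuzzy $\mathcal{EL}$ under the Łukasiewicz t-norm. *Int. J. Approx. Reason.* 91.
- S. Borgwardt, F. Distel, R. Peñaloza. 2015. The limits of decidability in fuzzy description logics with general concept inclusions. *Artif. Intell.* 218.
- S. Borgwardt, R. Peñaloza. 2013a. Positive subsumption in fuzzy $\mathcal{EL}$ with general t-norms. *IJCAI*.
- S. Borgwardt, R. Peñaloza. 2013b. About subsumption in fuzzy $\mathcal{EL}$. *Description Logics Workshop*.
- S. Borgwardt, R. Peñaloza. 2017. Fuzzy description logics – a survey. *SUM*.
- C. Bourgaux, A. Ozaki, R. Peñaloza. 2023. Semiring provenance for lightweight description logics. arXiv preprint.
- R. Chadha, A. P. Sistla, M. Viswanathan. 2013. Probabilistic automata with isolated cut-points. *MFCS*.
- T. J. Green, G. Karvounarakis, V. Tannen. 2007. Provenance semirings. *PODS*.
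- P. Hájek. 2005. Making fuzzy description logic more general. *Fuzzy Sets Syst.* 154.
- M. Hofmann, D. Rodriguez. 2012. Linear constraints over infinite trees. *LPAR*.
- T. Mailis, G. Stoilos, N. Simou, G. Stamou, S. Kollias. 2012. Tractable reasoning with vague knowledge using fuzzy $\mathcal{EL}^{++}$. *J. Intell. Inf. Syst.* 39.
- Y. Matiyasevich. 1993. *Hilbert's Tenth Problem*. MIT Press.
- P. S. Mostert, A. L. Shields. 1957. On the structure of semigroups on a compact manifold with boundary. *Ann. Math.* 65.
- M. Ragaz. 1981. *Arithmetische Klassifikation von Formelmengen der unendlichwertigen Logik*. Dissertation, ETH Zürich.
- H. Rogers. 1967. *Theory of Recursive Functions and Effective Computability*. McGraw-Hill.
- A. Tarski. 1951. *A Decision Method for Elementary Algebra and Geometry*. University of California Press.
- A. Vidal. 2022. Undecidability and non-axiomatizability of modal many-valued logics. *J. Symb. Log.* 87. arXiv:2101.08767.

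## A Proofs for Section 3

### A.1 Witnessed Models

*Proof of Theorem 3.3.* Let $\alpha=\langle C\sqsubseteq D\ge p\rangle$. Let $\mathrm{Sub}$ consist of $\top$ and all subconcepts occurring in $\mathcal T$ or $\alpha$, and let $\mathrm{Ex}$ be the set of existential restrictions in $\mathrm{Sub}$. A *labelling* consists of numbers $f_s(F),\rho_s\in[0,1]$ for all $s\in\mathrm{Ex}^*$ and $F\in\mathrm{Sub}$. For $k\ge1$, call it a *$k$-labelling* if the following hold for all $s$.

- **(H1)** $f_s(\top)=1$, and $f_s(F\sqcap F')=f_s(F)\otimes f_s(F')$ for $F\sqcap F'\in\mathrm{Sub}$.
- **(H2)** $q\otimes f_s(F)\le f_s(F')$ for $\langle F\sqsubseteq F'\ge q\rangle\in\mathcal T$.
- **(H3)** $f_s(E)\le\rho_{sE}\otimes f_{sE}(F)$ for $E=\exists r.F\in\mathrm{Ex}$.
- **(H4)** $\rho_{sE}\otimes f_{sE}(F')\le f_s(E')$ for $E=\exists r.F$ and $E'=\exists r.F'$ in $\mathrm{Ex}$ with the same role.
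- **(H5)** $p\otimes f_\varepsilon(C)\ge f_\varepsilon(D)+1/k$.

(1) Suppose that a model of $\mathcal T$ violates $\alpha$ at $d_\varepsilon$, by at least $1/k$. Fix $\eta>0$. For $E=\exists r.F$, choose $d_{sE}$ recursively so that
$$r(d_s,d_{sE})\otimes F(d_{sE})\ge E(d_s)-\eta.$$
Put $f_s(F)=F(d_s)$, $\rho_{sE}=r(d_s,d_{sE})$ and $\rho_\varepsilon=0$. This labelling satisfies (H3) up to $\eta$ and the other conditions exactly.

Since $\otimes$ is continuous, the labellings with this property form a closed subset of the compact space of all labellings. These sets are nonempty and shrink with $\eta$. Their intersection therefore contains a $k$-labelling.

Given a $k$-labelling, define an interpretation on $\mathrm{Ex}^*$. Put $A(s)=f_s(A)$ for concept names $A\in\mathrm{Sub}$, put $r(s,sE)=\rho_{sE}$ if $r$ is the role of $E$, and let all other values be $0$. This interpretation is finitely branching, hence witnessed. By (H1), (H3), (H4) and induction, $F(s)=f_s(F)$ for all $F\in\mathrm{Sub}$. It is a model of $\mathcal T$ by (H2), and it violates $\alpha$ by (H5).

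(2) By the proof of (1), $\mathcal T\not\models_\otimes\alpha$ iff a $k$-labelling exists for some $k$. Let $v_{k,m}$ be the minimum, over all labellings, of the total amount by which (H5) and the conditions (H1)–(H4) with $|s|\le m$ are violated. This is the minimum of a computable function on a finite-dimensional cube. It is thus a computable real, uniformly in $\mathcal T,\alpha,k,m$, and $v_{k,m}=0$ is a $\Pi^0_1$ condition.

By compactness, a $k$-labelling exists iff $v_{k,m}=0$ for all $m$. Hence non-subsumption is in $\Sigma^0_2$. ∎

### A.2 Changing the Semiring

*Proof of Theorem 3.5.* Write $\alpha$ as $C\sqsubseteq D$.

(1) Suppose that $\mathcal T\not\models_\otimes\alpha$. By Theorem 3.3, there are a witnessed model, an element $d$ and a number $v$ with $D(d)<v<C(d)$. By Lemma 3.4, it suffices to find a homomorphism $h:\mathbb S_\otimes\to\mathbb T_\kappa$ with $h(D(d))>h(C(d))$.

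If $v$ is idempotent, put $h(x)=0$ for $x\ge v$ and $h(x)=\infty$ otherwise. This is a homomorphism because $x\otimes y\ge v$ iff both $x\ge v$ and $y\ge v$. It separates the two degrees as required.

If $v$ is not idempotent, take $a<v<b$ and $g$ from Theorem 2.1, and let $\pi(x)=\min(\max(x,a),b)$. We check that $\pi(x\otimes y)=\pi(x)\otimes\pi(y)$ for $x\le y$.

- If $x<a$, both sides equal $a$.
- If $x>b$, then $x\otimes y\ge b\otimes b=b$, and both sides equal $b$.
- If $x,y\in[a,b]$, both sides equal $x\otimes y$.
- If $x\in[a,b]$ and $y>b$, then $x=x\otimes b\le x\otimes y\le x$, and both sides equal $x$.

Since $\pi$ is also monotone, $h=g\circ\pi$ is a homomorphism. It separates the two degrees because $\pi(D(d))<v<\pi(C(d))$.

(2) Let $c=C^{\mathcal J}(d)<D^{\mathcal J}(d)=c'$, so that $c$ is finite. Since $\otimes\ne\min$, Theorem 2.1 provides some $[a,b]$, $\kappa$ and $g$. Choose $\eta>0$ with $\eta c<\kappa$, and define
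$$h(0)=1,\qquad h(\infty)=0,\qquad h(x)=g^{-1}(\min(\eta x,\kappa))\quad\text{for }0<x<\infty.$$
The map $h$ is non-increasing. The identity $h(x+y)=h(x)\otimes h(y)$ is immediate if $x$ or $y$ is $0$ or $\infty$, and otherwise it follows from the property of $g$. So $h:\mathbb T_\infty\to\mathbb S_\otimes$ is a homomorphism. Moreover,
$$h(c)\ \ge\ g^{-1}(\eta c)\ >\ g^{-1}(\min(\eta c',\kappa))\ \ge\ h(c').$$
By Lemma 3.4, $h\mathcal J$ is a witnessed model of $\mathcal T$ that violates $\alpha$. Role costs $0$ and $\infty$ become degrees $1$ and $0$. ∎

## B Proofs for Section 4

### B.1 Computing Polynomials

*Proof of Lemma 4.2.* Take a variable $x_\mu$ for each monomial $\mu$ in the counters of degree at most $\deg Q$, including the constant monomial. Since $f_\sigma$ is affine, we can write $\mu\circ f_\sigma=\sum_\nu a_{\sigma\mu\nu}\,\nu$ over the same monomials, with $a_{\sigma\mu\nu}\in\mathbb N$. Choose $\beta\ge2$ such that $\sum_\nu a_{\sigma\mu\nu}\le\beta/2$ for all $\sigma$ and $\mu$. The constraints are
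$$x_\mu[\#]=\mu(\vec0),\qquad\beta\,x_\mu[\sigma]=\sum_\nu a_{\sigma\mu\nu}\,x_\nu\quad(\sigma\in\Sigma_0).$$
For $Q=\sum_\mu q_\mu\mu$, put $[Q]=\sum_\mu q_\mu x_\mu$.

(1) We show by induction on $w$ that $|x_\mu(\#w)-\beta^{-|w|}\mu(\vec c(w))|\le\delta$ for all $\mu$. For $w=\varepsilon$, this is the first constraint at the root. If the bound holds at $w$, then the second constraint bounds the error at $w\sigma$ by $(\delta+\beta\delta/2)/\beta\le\delta$. Summing with the coefficients $q_\mu$ gives the claim.

(2) Put $x_\mu(s)=\beta^{-|\tilde s|}\mu(\vec c(\tilde s))$. All constraints hold. The values are $0$ or $1$ when $\tilde s=\varepsilon$, and they stay in $[0,1]$ by the second constraint and the choice of $\beta$. ∎

### B.2 Two Hard Problems

*Proof of Proposition 4.3.* Take $P_0$ from Theorem 2.2. Let the letters $\mathsf a,\mathsf b,\mathsf c_1,\dots,\mathsf c_j$ increment the counters $n,m,y_1,\dots,y_j$, respectively. Apply Lemma 4.2 to
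$$Q=1+m\,P_0(n,m,\vec y)^2.$$
Let $\Sigma_1=\{\mathsf b,\mathsf c_1,\dots,\mathsf c_j\}$. We obtain $\mathcal S_0$ by adding variables $\theta,\tau$ and the following constraints, for $\sigma\in\Sigma_1$ and $1\le i\le j$:
$$\beta\,\theta[\sigma]\ge\theta,\qquad\beta\,\tau[\mathsf b]\ge\tau+\theta,\qquad\beta\,\tau[\mathsf c_i]\ge\tau,\qquad[Q]\ge\tau.$$
We write $|w|_{\mathsf b}$ for the number of occurrences of $\mathsf b$ in $w$.

Suppose that $W_n$ is infinite. Take a solution and put $\theta_0=\theta(\#\mathsf a^n)$. Induction on $w\in\Sigma_1^*$ gives
$$\beta^{|w|}\,\theta(\#\mathsf a^nw)\ge\theta_0,\qquad\beta^{|w|}\,\tau(\#\mathsf a^nw)\ge|w|_{\mathsf b}\,\theta_0.$$
For $m\in W_n$, choose $w\in\Sigma_1^*$ with $|w|_{\mathsf b}=m$ and $P_0(\vec c(\mathsf a^nw))=0$. By the last constraint and Lemma 4.2(1),
$$m\,\theta_0\ \le\ \beta^{|w|}\,[Q](\#\mathsf a^nw)\ =\ \beta^{-n}\ \le\ 1.$$
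Since $m$ can be arbitrarily large, $\theta_0=0$.

Suppose that $W_n$ is finite, and let $m_0\ge1$ bound its elements. Extend the standard solution as follows. At nodes $s=\#\mathsf a^nw$ with $w\in\Sigma_1^*$, put
$$\theta(s)=\beta^{-n-|w|}/m_0,\qquad\tau(s)=|w|_{\mathsf b}\,\theta(s).$$
At all other nodes, put $\theta(s)=\tau(s)=0$. These values lie in $[0,1]$ because $|w|\le\beta^{|w|}$.

At nodes where $\theta=\tau=0$, the new constraints hold because all values and $[Q]$ are nonnegative. At $s=\#\mathsf a^nw$, the first three constraints hold with equality. The last one reads $m/m_0\le1+mP_0(n,m,\vec y)^2$, where $(n,m,\vec y)=\vec c(\mathsf a^nw)$. If $P_0$ vanishes at this tuple, then $m\le m_0$. If it does not, the right-hand side exceeds $m$. So we have a solution with $\theta(\#\mathsf a^n)>0$. ∎

*Proof of Proposition 4.4.* Let $P$ have variables $y_1,\dots,y_j$. We use these counters and one more counter $z$. The letter $\mathsf c_i$ increments $y_i$, and the letters $\mathsf 0$ and $\mathsf 1$ replace $z$ by $2z$ and $2z+1$. Apply Lemma 4.2 to
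$$Q=\big(P(\vec y)^2-z-1\big)^2.$$
Choose $\ell\ge1$ with $2^\ell\ge\|P\|^2$ and $\ell\ge2\deg P$. Put
$$\varphi=\beta^\ell,\qquad q=\|Q\|+2,\qquad M=\varphi q+2.$$
We obtain $\mathcal S_P$ by adding variables $\theta,\lambda,x_0$ and the constraints
$$\beta\,\theta[\mathsf 0]\ge\theta,\qquad\beta\,\theta[\mathsf 1]\ge\theta,\qquad[Q]\ge\theta,$$
$$\theta+\sum_{i=1}^j\lambda[\mathsf c_i]\ge(j\varphi+1)\,\lambda,\qquad\lambda[\#]\ge x_0.$$
Let $\Sigma_2=\{\mathsf c_1,\dots,\mathsf c_j\}$.

(1) Suppose that $P$ has no zero, and take a $\delta$-solution. Let $w\in\Sigma_2^*$ and $\vec c(w)=(\vec y,0)$. Each $y_i$ is at most $2^{|w|}$, so
$$1\le P(\vec y)^2\le\|P\|^2\,2^{2|w|\deg P}\le2^{\ell(|w|+1)}.$$
Thus $P(\vec y)^2-1$ has a binary expansion $w'$ of length $\ell(|w|+1)$, allowing leading zeros. Then $Q(\vec c(ww'))=0$. Lemma 4.2(1) and the constraint $[Q]\ge\theta$ give $\theta(\#ww')+\delta\le q\delta$.

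Since $\beta\ge2$, the first two constraints give $\theta(s)+\delta\le\beta\,(\theta(s\sigma)+\delta)$ for $\sigma\in\{\mathsf0,\mathsf1\}$. Applying this along $w'$ yields
$$\theta(\#w)\le\varphi^{|w|+1}q\delta.$$

Let $\Lambda=\sup_{w\in\Sigma_2^*}\varphi^{-|w|}\lambda(\#w)$, which is at most $1$. Dividing the fourth constraint at $\#w$ by $\varphi^{|w|}$ gives
$$(j\varphi+1)\,\varphi^{-|w|}\lambda(\#w)\ \le\ \varphi q\delta+j\varphi\Lambda+\delta.$$
Taking the supremum over $w$ and subtracting $j\varphi\Lambda$, we get $\Lambda\le(\varphi q+1)\delta$. Hence $x_0(\varepsilon)\le\lambda(\#)+\delta\le M\delta$.

(2) Suppose that $P(\vec y)=0$, and choose $w\in\Sigma_2^*$ with $\vec c(w)=(\vec y,0)$. Extend the standard solution as follows.

- Put $\theta(\#ww')=\beta^{-|ww'|}$ for $w'\in\{\mathsf0,\mathsf1\}^*$, and $\theta=0$ elsewhere.
- Put $\lambda(\#w_1)=\beta^{-|w|}(j\varphi+1)^{|w_1|-|w|-1}$ for each prefix $w_1$ of $w$, and $\lambda=0$ elsewhere.
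- Put $x_0(s)=\lambda(s\#)$ for all $s$.

All values lie in $[0,1]$. A new constraint holds wherever its right-hand side is $0$, since all values and $[Q]$ are nonnegative. At $\#ww'$, the first two constraints hold with equality, and the third holds because $Q=(z+1)^2\ge1$ there. The right-hand side of the fourth constraint equals $\theta(\#w)$ at $\#w$. At $\#w_1$, for a proper prefix $w_1$ followed by $\mathsf c_i$ in $w$, it equals $\lambda(\#w_1\mathsf c_i)$. The last constraint holds by definition. So we have a solution with $x_0(\varepsilon)=\lambda(\#)>0$. ∎

## C Proofs for Section 5

*Proof of Lemma 5.2.* (1) We prove the contrapositive. Suppose that a witnessed $\mathbb T_\kappa$-model violates $\alpha_{w,x}$ at $d_\varepsilon$, and put $u=U(d_\varepsilon)$. The violation implies
$$Nu<\kappa\qquad\text{and}\qquad(\exists w.X_x)(d_\varepsilon)>0.$$
Call an element $d$ *good* if $U(d)=u$. At a good element, every $X_z$ has cost at most $u$ by (E1). Hence the cost of a conjunction of at most $N$ of the names $U,X_z$ is the ordinary sum of their costs, and this sum is below $\kappa$. This applies to all role-free conjunctions that form a side of (E2), (E3) or (E4).

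**Claim.** *For each good $d$ and each $\sigma\in\Sigma$, there is an element $e$ with $r(d,e)=L_\sigma(e)=0$ and $X_y(e)=X_{y[\sigma]}(d)$ for all $y\in V_1$.*

Let $e$ witness $\exists\sigma.B$ at $d$. Consider the ordinary sums
$$\rho=r(d,e)+L_\sigma(e),\qquad a=\sum_{y\in V_1}X_{y[\sigma]}(d),\qquad a'=\sum_{y\in V_1}X_y(e).$$
By (E3), $\min(\rho+a',\kappa)\le a<\kappa$, and so $\rho+a'\le a$. By (E4), for each $y\in V_1$,
$$a+X_{y[\sigma]}(d)\ \le\ \rho+a'+X_y(e)\ \le\ a+X_y(e).$$
Since $a$ is finite, $X_{y[\sigma]}(d)\le X_y(e)$. Summing over $y$ gives $a\le a'$. Together with $\rho+a'\le a$, this forces $\rho=0$ and equality for every $y$. The claim follows.

The case $y=1$ of the claim shows that $e$ is good. Starting from $d_\varepsilon$, we can therefore choose good elements $d_s$ for all $s\in\Sigma^*$, where $d_{s\sigma}$ is obtained from $d_s$ and $\sigma$ by the claim. Following the path $w$ gives
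$$0<(\exists w.X_x)(d_\varepsilon)\le X_x(d_w)\le u.$$
So we may define $y(s)=X_y(d_s)/u\in[0,1]$ for $y\in V$. By the claim, $X_{y[\sigma]}(d_s)=u\,y(s\sigma)$. Hence $u\,\gamma(s)=\gamma^+(d_s)-\gamma^-(d_s)$, which is nonnegative by (E2). This valuation is a solution with $x(w)>0$.

(2) Take a solution with $x(w)>0$, and define a $\mathbb T_\infty$-interpretation on $\Sigma^*$ by
$$r(s,s\sigma)=0,\qquad L_\sigma(s\sigma)=0,\qquad U(s)=1,\qquad X_y(s)=y(s),\qquad X_{y[\sigma]}(s)=y(s\sigma)$$
for $y\in V$. All other costs are $\infty$. This interpretation is witnessed, and $(\exists\sigma.C)(s)=C(s\sigma)$ for every concept $C$.

The GCIs (E1) hold because all values of the solution are at most $1$. The GCIs (E2) hold because $\gamma(s)\ge0$. In (E3) and (E4), both sides have the same cost. At $\varepsilon$, the left side of $\alpha_{w,x}$ has cost $N$ and the right side has cost $N+x(w)$, so $\alpha_{w,x}$ is violated. ∎

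## D Proofs for Section 6

### D.1 The Approximate Encoding

*Proof of Lemma 6.2.* (1) Take a witnessed $\mathbb T_\kappa$-model and an element $d_\varepsilon$, and put $u=U(d_\varepsilon)$. If $Nu\ge\kappa$, the GCI holds at $d_\varepsilon$. So assume $Nu<\kappa$. We must show that $H(d_\varepsilon)\le Nu$.

All sums below are ordinary sums. Truncation can only lower a cost, so ordinary sums remain valid upper bounds. Moreover, a truncated sum that is at most $u$ equals the ordinary sum, because $u<\kappa$.

*Choosing a tree.* Recursively, let $d_{s\sigma}$ witness $\exists r_\sigma.U$ at $d_s$. Let $\rho_s$ be the total role cost along the path from $d_\varepsilon$ to $d_s$. Induction with (A1) gives
$$\rho_s+U(d_s)\le u,\qquad G(d_\varepsilon)\le\rho_s+G(d_s).\tag{1}$$
Define the *loss* $\eta=Ku-G(d_\varepsilon)$. It is nonnegative by (A3). From (1) and (A3),
$$Ku-\eta\ \le\ \rho_s+K\,U(d_s)\ \le\ Ku-(K-1)\rho_s.$$
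Thus $\rho_s\le\eta$ for all $s$. In particular, every edge of the tree has cost at most $\eta$.

*Reading off a valuation.* For $x\in V$, let $e$ witness $\exists r_x.Z_x$ at $d_s$, and put $\xi_{x,s}=r_x(d_s,e)$. By (A2), $\xi_{x,s}+Z_x(e)\le U(d_s)\le u$, and therefore
$$X_x(d_s)\le\xi_{x,s}\le u,\qquad\bar X_x(d_s)\le\xi_{x,s}+2Z_x(e)\le2u-\xi_{x,s}.\tag{2}$$
If $u=0$, then $G(d_\varepsilon)=X_{x_0}(d_\varepsilon)=0$, and (A4) gives $H(d_\varepsilon)=0$. Otherwise, define $x(s)=\xi_{x,s}/u\in[0,1]$.

*Bounding the error.* By (2) and the bound on edge costs, every symbol $z$ satisfies
$$X_z(d_s)\le u\,z(s)+\eta,\qquad\bar X_z(d_s)\le u\,(2-z(s))+\eta.$$
Since $U(d_s)\le u$, summing over the conjuncts of $F_\gamma$ gives $F_\gamma(d_s)\le u\,(K+\gamma(s))+\|\gamma\|\eta$. By (1) and (A3),
$$Ku-\eta\ =\ G(d_\varepsilon)\ \le\ \eta+u\,(K+\gamma(s))+\|\gamma\|\eta.$$
Hence $\gamma(s)\ge-(\|\gamma\|+2)\eta/u\ge-K\eta/u$. The valuation is therefore a $\delta$-solution of $\mathcal S_P$ with $\delta=K\eta/u$.

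*Conclusion.* Proposition 4.4(1) and (2) give $X_{x_0}(d_\varepsilon)\le u\,x_0(\varepsilon)\le MK\eta$. By (A4),
$$H(d_\varepsilon)\ \le\ MK(Ku-\eta)+MK\eta\ =\ Nu.$$

(2) By Proposition 4.4(2), there is a solution with $x_0(\varepsilon)>0$. Choose an integer $k>N/x_0(\varepsilon)$. Call words $s$ and $s'$ equivalent if $\lfloor k\,x(s)\rfloor=\lfloor k\,x(s')\rfloor$ for all $x\in V$. There are finitely many classes. Let $R$ be a set of representatives that contains $\varepsilon$, and let $\operatorname{rep}(s)\in R$ represent the class of $s$. Then $|x(\operatorname{rep}(s))-x(s)|\le1/k$ for all $x\in V$.

Define a $\mathbb T_\infty$-interpretation with domain $R$ by
$$r_\sigma(s,\operatorname{rep}(s\sigma))=0,\qquad r_x(s,s)=x(s),$$
$$U(s)=1,\qquad Z_x(s)=1-x(s),\qquad X_x(s)=x(s),\qquad\bar X_x(s)=2-x(s),$$
$$G(s)=K-K/k,\qquad H(s)=N-N/k+x_0(s).$$
All other costs are $\infty$.

In (A1), (A2) and (A4), both sides of each GCI have the same cost. For (A3), we have $G(s)\le K$. Passing to representatives changes the cost of each existential conjunct of $F_\gamma$ by at most $1/k$, so
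$$F_\gamma(s)\ \ge\ K+\gamma(s)-\|\gamma\|/k\ \ge\ K-K/k\ =\ G(s).$$
Thus the interpretation is a finite model of $\mathcal T'_P$. Finally, $H(\varepsilon)=N-N/k+x_0(\varepsilon)>N$, so $U^N\sqsubseteq H$ is violated. ∎

### D.2 The Case of Crisp Roles

*Proof of Proposition 6.6.* Discard GCIs of degree $0$, and write each $F\sqsubseteq F'$ between names or $\top$ as $F\sqcap\top\sqsubseteq F'$. Number the GCIs, and let $p_i>0$ be the degree of the $i$-th one. Let $\mathcal N$ consist of $\top$, $A$, $B$ and the concept names of the TBox.

We use monomials in a variable $t$ and one variable $y_i$ for each GCI. For $c\in(0,1]$, let $m(c)>0$ be the value of the monomial $m$ at $t=c$ and $y_i=p_i$. If $m$ divides $m'$, then $m(c)\ge m'(c)$.

*Completion.* For $E,F\in\mathcal N$, maintain a set $S(E,F)$ of monomials. Initially, put $t$ into $S(E,E)$ and $1$ into $S(E,\top)$. Apply the following rules exhaustively, adding a monomial only if no member of the target set divides it.

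- If GCI $i$ is $F_1\sqcap F_2\sqsubseteq F$, with $m_1\in S(E,F_1)$ and $m_2\in S(E,F_2)$, then add $y_im_1m_2$ to $S(E,F)$.
- If GCI $i$ is $F_1\sqsubseteq\exists r.F_2$ and GCI $j$ is $\exists r.F_3\sqsubseteq F$, with $m_1\in S(E,F_1)$ and $m_2\in S(F_2,F_3)$, then add $y_j\cdot m_2[t:=y_im_1]$ to $S(E,F)$.

By Dickson's lemma, every infinite sequence of monomials in finitely many variables contains a monomial that divides a later one. So the procedure terminates. We claim that $\langle A\sqsubseteq B\ge p\rangle$ is entailed iff
$$\max_{m\in S(A,B)}m(c)\ \ge\ pc\quad\text{for all }c\in(0,1],\tag{3}$$
where the empty maximum is $0$. Condition (3) is a first-order sentence over the reals and is therefore decidable.

*Soundness.* Consider a model with crisp roles. We show by induction on rule applications that $m\in S(E,F)$ and $0<c\le E(d)$ imply $F(d)\ge m(c)$. This is immediate for the initial monomials and for the first rule.

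For the second rule, put $c'=p_im_1(c)$, so that $(\exists r.F_2)(d)\ge c'>0$. Since roles are crisp, for each $c''\in(0,c')$ there is an element $e$ with $r(d,e)=1$ and $F_2(e)\ge c''$. Then $F_3(e)\ge m_2(c'')$, and so $F(d)\ge p_jm_2(c'')$. Letting $c''$ tend to $c'$ completes the induction.

Taking $c=A(d)$ whenever $A(d)>0$, we see that (3) implies the entailment.

*Completeness.* Define an interpretation on $\mathcal N\times(0,1]$ by
$$F(E,c)=\max_{m\in S(E,F)}m(c)\qquad(F\in\mathcal N).$$
By the initialization, this gives $\top$ the degree $1$, and $E(E,c)\ge c$. For each GCI $i$ of the form $F_1\sqsubseteq\exists r.F_2$ and each $(E,c)$ with $F_1(E,c)>0$, add an $r$-edge of degree $1$ from $(E,c)$ to $(F_2,\ p_iF_1(E,c))$. All other role degrees are $0$.

These edges satisfy the GCIs with an existential right-hand side. GCIs with a conjunction hold because the first rule is no longer applicable.

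Let GCI $j$ be $\exists r.F_3\sqsubseteq F$, and consider an $r$-edge from $(E,c)$ to $(F_2,c')$ created by GCI $i$. Then $c'=p_im_1(c)$ for some $m_1\in S(E,F_1)$. If $F_3(F_2,c')$ is positive, it equals $m_2(c')$ for some $m_2\in S(F_2,F_3)$. Since the second rule is no longer applicable, $F(E,c)\ge p_jm_2(c')$. So GCI $j$ holds, and the interpretation is a model with crisp roles.

If the entailment holds, then $B(A,c)\ge p\cdot A(A,c)\ge pc$ for all $c\in(0,1]$. This is (3). ∎
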